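\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\ord{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Non-integrable centers of the Abel equation]{Non-integrable counterexamples to the composition conjecture for the Abel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The composition conjecture predicted that the Abel equation $y'=p(x)y^2+q(x)y^3$ with polynomial coefficients has a center on $[a,b]$ only if the primitives $P,Q$ of $p,q$ factor through a polynomial taking equal values at $a$ and $b$. The conjecture is known to be false, but the counterexamples found so far have first integrals of Darboux type. We show that it cannot be repaired by allowing integrable exceptions. For every odd $m\geq 7$ we construct explicit one-parameter families of real equations with a center, with $\deg P=m$ and $\deg Q=2m$. Outside a countable set of parameters, $P$ and $Q$ have no common compositional right factor, and the equation has no Liouvillian first integral and is not a pull-back of a Riccati equation. As a consequence, the center set has irreducible components of arbitrarily large dimension whose very general point is neither a composition center nor integrable.
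\end{abstract}

\maketitle

\section{Introduction}

Let $p,q$ be complex polynomials with primitives $P,Q$, and let $a,b$ be distinct complex numbers. The Abel equation
\begin{equation}\label{ab}
\frac{dy}{dx}=p(x)y^2+q(x)y^3
\end{equation}
has a \emph{center} on $[a,b]$ if $y(b)=y(a)$ for all its sufficiently small solutions. The problem of describing such equations was put forward by Briskin, Fran\c{c}oise and Yomdin \cite{bfy} as a model for the center-focus problem of Poincar\'e.

A sufficient condition for a center, which goes back to \cite{al}, is the \emph{composition condition}: there are polynomials $\widetilde P,\widetilde Q,W$ with
\begin{equation}\label{cc}
P=\widetilde P\circ W,\qquad Q=\widetilde Q\circ W,\qquad W(a)=W(b).
\end{equation}
The composition conjecture asserted that \eqref{cc} is also necessary.

Most of the evidence came from the infinitesimal version of the problem, which concerns the vanishing of the moments $\int_a^bP^i\,dQ$. This version was solved by Pakovich and Muzychuk \cite{pm}. Pakovich \cite{p1} then made the solution explicit: $Q$ is a sum of at most three polynomials each of which satisfies \eqref{cc} together with $P$, and several summands are needed only when $P$ involves the double decompositions of Ritt. He deduced in \cite{p2} that \eqref{cc} holds for a real equation whose center persists when $q$ is multiplied by an arbitrary constant. Related information on the center set is given in \cite{bry} and \cite{bpy}.

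The conjecture itself was disproved by Gin\'e, Grau and Santallusia \cite{ggs}, by an example with $\deg P=5$ and $\deg Q=10$. Gavrilov \cite{gav} included this example in a family of equations having a first integral of Darboux type. To our knowledge, all counterexamples found so far are integrable in this sense. The resulting picture resembles the two classical solved cases of the Poincar\'e problem, reviewed in \cite{gav}: quadratic centers have Darboux first integrals, and Li\'enard centers come from composition. It leaves a natural question. \emph{Does every equation \eqref{ab} with a center either satisfy \eqref{cc} or admit an explicit first integral?}

In this paper we show that the answer is negative, even for a very wide notion of an explicit first integral. We call \eqref{ab} \emph{integrable} if on some open subset of $\C^2$ it has a non-constant holomorphic first integral $\Phi(x,y)$ whose Schwarzian derivative
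$$
\{\Phi,y\}=\Big(\frac{\Phi_{yy}}{\Phi_y}\Big)_y-\frac12\Big(\frac{\Phi_{yy}}{\Phi_y}\Big)^2
$$
is a rational function of $x,y$. By a theorem of Singer \cite{si}, an equation with a Liouvillian first integral has an integrating factor $R$ for which $dR/R$ is a rational form. The corresponding $\Phi$ has rational $\Phi_{yy}/\Phi_y$. Thus equations with a rational, Darboux, elementary or Liouvillian first integral are all integrable. So are the pull-backs of Riccati equations by dominant rational maps. In other terminology, integrable equations are those which define transversely projective foliations (see \cite{cas}).

Fix an odd integer $n\geq 3$, an integer $k\geq2$ and a real number $t$. Set $m=n+2k$ and
\begin{equation}\label{def}
\begin{aligned}
g&=(m-1)x^2+2tx-(n+1),\\
z&=x^n(x^2-1)^{k-1}g,\\
h&=x^{n-1}(x^2-1)^{k-2}\big((mx^2-n)g+(mx^2+n)(x^2-1)\big).
\end{aligned}
\end{equation}
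The polynomial $g$ has two real roots $r_+>0>r_-$, and their product is rational. We call $t$ \emph{admissible} if $r_+^2$, and hence also $r_-^2$, is irrational. If $r_+^2$ is rational, then so is $2tr_+$. Therefore $t$ is admissible whenever $t^2$ is irrational.

\begin{theorem}\label{t1}
Let
\begin{equation}\label{pq}
p=z'+h,\qquad q=zh,
\end{equation}
so that $\deg P=m$ and $\deg Q=2m$. Then equation \eqref{ab} has a center on $[-1,1]$. If $t$ is admissible, then the following statements hold as well.
\begin{enumerate}
\item[1)] The only algebraic solutions of \eqref{ab} are $y=0$ and $y=-1/z$.
\item[2)] The polynomials $P$ and $Q$ have no common compositional right factor of degree greater than one. In particular, \eqref{cc} fails.
\item[3)] Equation \eqref{ab} is not integrable. In particular, it has no Liouvillian first integral.
\end{enumerate}
\end{theorem}

For instance, for $n=3$, $k=2$, $t=2$ we have $r_\pm=(-1\pm\sqrt7)/3$, so the theorem applies to
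\begin{align*}
p&=91x^6+52x^5-100x^4-28x^3+21x^2,\\
q&=2x^5(x^2-1)(3x^2+2x-2)(49x^4+28x^3-50x^2-12x+9).
\end{align*}

The center problem is often posed as the problem of describing the irreducible components of the center set (see \cite{gav}). Let $\mathcal A_d$ be the variety of pairs $(P,Q)$ with $\deg P=d$, $\deg Q=2d$ and $P(a)=Q(a)=0$. Let $\mathcal C_d\subset\mathcal A_d$ consist of the pairs for which \eqref{ab} has a center on $[a,b]$. This set is Zariski closed, since the Taylor coefficients of the map $y(a)\mapsto y(b)$ are polynomials in the coefficients of $P$ and $Q$. Our second result shows that the new centers do not lie on the boundary of the families known before.

\begin{theorem}\label{t2}
Let $d=ml$, where $m\geq7$ is odd and $l\geq1$. Then $\mathcal C_d$ has an irreducible component $Z$ of dimension at least $l+1$ with the following property. The points of $Z$ which satisfy \eqref{cc} or define an integrable equation are contained in a countable union of proper closed subsets of $Z$.
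\end{theorem}

The centers of Theorem \ref{t1} are produced by a symmetry. The idea of obtaining a center from a reflection is due to Poincar\'e, and its birational version was used systematically for planar systems by \.Zo\l\k{a}dek \cite{zo}. In the composition condition the symmetry acts on $x$ alone, and so it permutes the lines $x=\mathrm{const}$. We use a foliation which is an Abel equation in two different ways, and an involution which exchanges the two. This involution takes a general line $x=\mathrm{const}$ to a curve, but it exchanges the two particular lines $x=1$ and $x=-1$. It is thus a two-dimensional counterpart of the double decompositions behind the exceptional solutions in \cite{p1}. We do not obtain a description of all centers, and that problem remains open.

The paper is organized as follows. In Section \ref{s2} we construct the involution and prove that the center exists. In Section \ref{s3} we find all algebraic solutions. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s4} and \ref{s5}.

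\section{Abel equations admitting a reflection}\label{s2}

In this section $p$ and $q$ are given by \eqref{def} and \eqref{pq}, and $t$ may be any complex number.

\subsection{Passage to a symmetric vector field}
The substitution $y=-1/u$ transforms \eqref{ab} into
\begin{equation}\label{lie}
u\,du=u\,dP-dQ .
\end{equation}
The graphs of the solutions of \eqref{lie} are trajectories of the vector field
$$
D=u\,\partial_x+(pu-q)\,\partial_u .
$$
In view of \eqref{pq}, equation \eqref{lie} may be written as
\begin{equation}\label{lie2}
u\,\frac{d}{dx}(u-z)=h\,(u-z).
\end{equation}
In particular, $u=z$ is a solution, and $D(u-z)=h(u-z)$.

Consider now the vector field $X$ on the $(x,s)$-plane given by
\begin{equation}\label{X}
\begin{aligned}
\dot x&=(x+s)g(x)+(x-s)(x^2-1),\\
\dot s&=(s+x)g(s)+(s-x)(s^2-1).
\end{aligned}
\end{equation}
It is invariant under the involution $(x,s)\mapsto(s,x)$. Set
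$$
w=x+s,\qquad v=x-s.
$$
Adding and subtracting the equations \eqref{X}, we obtain
\begin{equation}\label{wv}
\begin{aligned}
\dot w/w&=(m-1)(x^2+s^2)+v^2+2tw-2(n+1),\\
\dot v/v&=(m-1)w^2+x^2+s^2+2tw-2.
\end{aligned}
\end{equation}
Consequently,
\begin{equation}\label{diff}
\dot v/v-\dot w/w=2(mxs+n).
\end{equation}

Put $M=x^n(x^2-1)^k$. Then
\begin{equation}\label{M}
\frac{M'}{M}=\frac{mx^2-n}{x(x^2-1)},\qquad
z=\frac{Mg}{x^2-1},\qquad
h=z\,\frac{M'}{M}+\frac{M(mx^2+n)}{x(x^2-1)} .
\end{equation}

\begin{lemma}\label{l1}
The birational map $(x,s)\mapsto(x,u)$ defined by
\begin{equation}\label{u}
u=z(x)+M(x)\,\frac{x-s}{x+s}
\end{equation}
transforms the foliation of $X$ into the foliation of $D$.
\end{lemma}

\begin{proof}
By \eqref{M} and \eqref{u},
$$
\dot x=wg+v(x^2-1)=w(x^2-1)u/M.
$$
Since $u-z=Mv/w$, it follows from \eqref{diff} that along the trajectories of $X$
\begin{align*}
u\,\frac{d}{dx}\log(u-z)&=\Big(z+\frac{Mv}{w}\Big)\frac{M'}{M}+\frac{2M(mxs+n)}{w(x^2-1)}\\
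&=z\,\frac{M'}{M}+\frac{M}{x(x^2-1)}\cdot\frac{(mx^2-n)(x-s)+2x(mxs+n)}{w}.
\end{align*}
The last numerator equals $(mx^2+n)(x+s)$. Hence the whole expression equals $h$ by \eqref{M}, and we obtain \eqref{lie2}.
\end{proof}

\subsection{Existence of a center}
Let $\iota$ denote the involution $(x,s)\mapsto(s,x)$ written in the coordinates $(x,y)$. By Lemma \ref{l1}, it is a birational map preserving the foliation defined by \eqref{ab}.

\begin{lemma}\label{l2}
The map $\iota$ is holomorphic near every point of the line $y=0$, and $\iota(x,0)=(-x,0)$. Furthermore, for small $y$,
\begin{equation}\label{lines}
\iota(0,y)=(0,y),\qquad \iota(1,y)=(-1,y).
\end{equation}
\end{lemma}

\begin{proof}
Set $N=z-M$ and $\mu=xM=x^{n+1}(x^2-1)^k$. Since $v=2x-w$, formula \eqref{u} reads
$$
u=N(x)+\frac{2\mu(x)}{w}.
$$
Therefore the functions
$$
w=-\frac{2\mu(x)y}{1+N(x)y},\qquad s=w-x
$$
are holomorphic in $(x,y)$ near $y=0$. They equal $0$ and $-x$, respectively, if $y=0$ or $\mu(x)=0$.

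The involution preserves $w$, so it takes $(x,u)$ to $(s,u^*)$, where
$$
u^*=N(s)+\frac{2\mu(s)}{w}.
$$
Since $n$ is odd, the polynomial $\mu$ is even, and $\mu(s)=\mu(x-w)$. Hence
$$
E:=u^*-u=N(s)-N(x)+2\,\frac{\mu(x-w)-\mu(x)}{w}
$$
is a polynomial in $x$ and $w$. For $w=0$ it equals $N(-x)-N(x)-2\mu'(x)$. Thus
$$
\iota(x,y)=\Big(s,\ \frac{y}{1-yE}\Big)
$$
is holomorphic near $y=0$, and $\iota(x,0)=(-x,0)$.

Finally, since $k\geq 2$, each of the polynomials $\mu,\mu',N$ vanishes at $0$ and at $\pm1$. So on the lines $x=0$ and $x=1$ we have $s=-x$ and $E=0$. This gives \eqref{lines}.
\end{proof}

\begin{proposition}\label{center}
Equation \eqref{ab} has a center on $[-1,1]$.
\end{proposition}

\begin{proof}
For $|x|<2$ and small $y$, let $H(x,y)$ be the value at $0$ of the solution passing through $(x,y)$. Then $H$ is a holomorphic first integral, $H(0,y)=y$, and $H(x,\cdot)$ is injective for every $x$.

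By Lemma \ref{l2}, the function $H\circ\iota$ is holomorphic near $[-1,1]\times\{0\}$. It is a first integral, since $\iota$ preserves the foliation. By the first equality in \eqref{lines}, it coincides with $H$ on the transversal $x=0$. Hence $H\circ\iota=H$.

Now the second equality in \eqref{lines} gives $H(-1,y)=H(1,y)$. For a small solution $y(x)$ we conclude that
$$
H(1,y(1))=H(-1,y(-1))=H(1,y(-1)),
$$
and therefore $y(1)=y(-1)$.
\end{proof}

\section{Algebraic solutions}\label{s3}

From now on $t$ is real and admissible. In particular, $r_\pm\notin\{0,1,-1\}$, and all zeros of $g$ are simple zeros of $z$.

\subsection{The ratio $z'/h$}
The rational function
$$
\rho=\frac{z'}{h}=\frac{((m-2)x^2-n)g+x(x^2-1)g'}{(mx^2-n)g+(mx^2+n)(x^2-1)}
$$
is used in all the arguments below. If $r$ is a root of $g$, then $2tr=n+1-(m-1)r^2$, and so $rg'(r)=(m-1)r^2+n+1$. Therefore
\begin{equation}\label{rho}
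\begin{gathered}
\rho(0)=\frac{n+1}{n},\qquad \rho(\pm1)=\frac{k-1}{k},\qquad \rho(\infty)=\frac{m-1}{m},\\
\rho(r_\pm)=\frac{(m-1)r_\pm^2+n+1}{mr_\pm^2+n}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lrho}
The numbers $\rho(r_\pm)$ are irrational, while $\rho$ takes rational values at the other zeros of $z$. Furthermore, $\rho$ has a pole at some point of $\C$ which is not a zero of $z$.
\end{lemma}

\begin{proof}
By \eqref{rho}, the number $\rho(r_\pm)$ is the image of $r_\pm^2$ under a M\"obius transformation with rational coefficients and determinant $-(m+n)\neq0$. This proves the first statement. Further, \eqref{rho} shows that $\rho$ is non-constant and is finite at infinity and at all zeros of $z$. This proves the second.
\end{proof}

\subsection{Singular points of $X$}
We regard $X$ as a foliation on $\P^1\times\P^1$. By \eqref{wv}, the curves
$$
\Delta=\{v=0\},\qquad L=\{w=0\}
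$$
are invariant. Both have bidegree $(1,1)$. Under \eqref{u} they correspond to $u=z$ and $u=\infty$.

On $\Delta$ we have $\dot x=2xg(x)$, and on $L$ we have $\dot x=2x(x^2-1)$. So the finite singular points on these curves are
$$
(0,0),\ (r_\pm,r_\pm)\in\Delta,\qquad (0,0),\ (1,-1),\ (-1,1)\in L.
$$
Each of the two curves also passes through $(\infty,\infty)$.

Recall that a singular point whose eigenvalues are non-zero, and whose eigenvalue ratio is not a positive rational number, has exactly two separatrices. They are smooth and transversal (see, e.g., \cite{iy}).

\begin{lemma}\label{sing}
Let $\gamma$ be an irreducible germ of an invariant analytic curve at a point of $\Delta$, not contained in $\Delta\cup L$. Then one of the following holds.
\begin{enumerate}
\item[a)] The point is $(r_+,r_+)$ or $(r_-,r_-)$. In this case $\gamma$ is uniquely determined by the point, and $(\gamma\cdot\Delta)=1$.
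\item[b)] The point is $(0,0)$, and $(\gamma\cdot L)=(n+1)(\gamma\cdot\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two distinct invariant germs can meet only at a singular point.

Near $(\infty,\infty)$ we use the coordinates $\xi=1/x$ and $\eta=1/s$. The field $-\xi\eta X$ is holomorphic there, with linear part
$$
\dot\xi=(m-2)\xi+m\eta,\qquad \dot\eta=m\xi+(m-2)\eta .
$$
Its eigenvalues are $2m-2$ and $-2$. Hence $\Delta$ and $L$ are the only separatrices of this point.

Let $r$ be a root of $g$. At $(r,r)$ the eigenvalue along $\Delta$ is $2rg'(r)$. By \eqref{wv}, the other eigenvalue is
$$
4(m-1)r^2+2r^2+4tr-2=2(mr^2+n).
$$
Their ratio is $\rho(r)$, which is irrational. This gives a).

Finally, let $\gamma$ pass through $(0,0)$, and parametrize it by a local parameter. Neither $w$ nor $v$ vanishes identically on $\gamma$. By \eqref{wv}, the ratio of the forms $dw/w$ and $dv/v$ on $\gamma$ tends to $n+1$ at the origin. Comparing residues, we get $\ord w=(n+1)\ord v$, which is b).
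\end{proof}

\subsection{Invariant algebraic curves}

\begin{proposition}\label{curves}
The only irreducible algebraic curves in $\P^1\times\P^1$ invariant under $X$ are $\Delta$ and $L$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be another such curve, of bidegree $(d_1,d_2)$. Then
$$
\Gamma\cdot\Delta=\Gamma\cdot L=d_1+d_2.
$$
Let $e\geq0$ be the intersection multiplicity of $\Gamma$ and $\Delta$ at $(0,0)$. By Lemma \ref{sing},
$$
(n+1)e\leq\Gamma\cdot L=\Gamma\cdot\Delta\leq e+2.
$$
Since $n\geq3$, this forces $e=0$ and $d_1+d_2\leq2$.

If $d_1+d_2=1$, then $\Gamma$ is a line $x=r$ or $s=r$, where $r$ is a root of $g$. It meets $L$ at $(r,-r)$ or at $(-r,r)$. These points are not singular, which is a contradiction.

If $d_1+d_2=2$, then $\Gamma$ has bidegree $(1,1)$ and passes through both points $(r_\pm,r_\pm)$. Its image under $(x,s)\mapsto(s,x)$ is also invariant and passes through these points. By Lemma \ref{sing}, a), this image is $\Gamma$ itself. The equation of $\Gamma$ is therefore symmetric or antisymmetric in $x,s$, and it is not antisymmetric because $\Gamma\neq\Delta$. Its restriction to $\Delta$ is proportional to $g$, so $\Gamma$ is the curve
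$$
(m-1)xs+t(x+s)-(n+1)=0.
$$
This curve meets $L$ where $(m-1)x^2=-(n+1)$. Again these points are not singular.
\end{proof}

\begin{corollary}\label{alg}
Let $W$ be a non-constant polynomial. The only algebraic function $u(x)$ satisfying
$$
u\,du=u\,d(P\circ W)-d(Q\circ W)
$$
is $u=z\circ W$.
\end{corollary}

\begin{proof}
Composing $u$ with a local inverse of $W$, we reduce the statement to the case $W=x$. Over $x\notin\{0,\pm1,\infty\}$, the map \eqref{u} is an isomorphism of $\P^1$-bundles. By Lemma \ref{l1}, the graph of $u$ corresponds to an algebraic curve invariant under $X$ and distinct from $L$. By Proposition \ref{curves} this curve is $\Delta$, that is, $u=z$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

The leading terms of $z$ and $h$ are $(m-1)x^m$ and $m^2x^{m-1}$. Hence $\deg P=m$ and $\deg Q=2m$. The center exists by Proposition \ref{center}, and statement 1) is Corollary \ref{alg} for $W=x$. It remains to prove 2) and 3).

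\subsection{Absence of common right factors}
Suppose that $P=\widetilde P\circ W$ and $Q=\widetilde Q\circ W$. Let $\varphi$ be any local branch of $W^{-1}\circ W$. Then $P\circ\varphi=P$ and $Q\circ\varphi=Q$, so $z\circ\varphi$ is an algebraic solution of \eqref{lie}. By Corollary \ref{alg}, $z\circ\varphi=z$.

Thus $z=\widetilde z\circ W$ for some polynomial $\widetilde z$. Since $h=p-z'$, we also have
$$
\rho=\frac{\widetilde z\,'}{\widetilde P'-\widetilde z\,'}\circ W.
$$
So the fiber of $W$ containing $r_+$ consists of zeros of $z$ at which $\rho$ is irrational. By Lemma \ref{lrho}, it is contained in $\{r_+,r_-\}$. These points are simple zeros of $z=\widetilde z\circ W$, so $W$ is unramified along this fiber. Hence $\deg W\leq2$. But $\deg W$ divides the odd number $m$, and therefore $\deg W=1$. This proves 2).

\subsection{Absence of first integrals}
We first express integrability of an arbitrary equation \eqref{ab} by a linear equation. Let $\Phi(x,u)$ be a non-constant local first integral, so that
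$$
\Phi_x+A\Phi_u=0,\qquad A=p-q/u.
$$
By the chain rule for the Schwarzian derivative, $S=\{\Phi,u\}$ satisfies
$$
S_x+AS_u+2A_uS+A_{uuu}=0.
$$
In terms of $T=u^2S$ this becomes
\begin{equation}\label{E}
u\,D(T)+(4q-2pu)\,T+6q=0 .
\end{equation}
Since $u=-1/y$ is a M\"obius function of $y$, the function $\{\Phi,y\}$ is rational if and only if $S$ is. Thus, \emph{if \eqref{ab} is integrable, then \eqref{E} has a rational solution.}

Statement 3) is therefore the case $W=x$ of the following proposition. The general case and the homogeneous equation
\begin{equation}\label{E0}
u\,D(T)+(4q-2pu)\,T=0
\end{equation}
will be needed in Section \ref{s5}.

\begin{proposition}\label{noT}
Let $P,Q$ be as in Theorem \ref{t1}, with $t$ admissible, and let $W$ be a non-constant polynomial. For the Abel equation defined by the pair $(P\circ W,Q\circ W)$, equation \eqref{E} has no rational solution, and equation \eqref{E0} has no non-zero rational solution.
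\end{proposition}

\begin{proof}
In this proof $p,q,D$ refer to the pair $(P\circ W,Q\circ W)$. Set $z_1=z\circ W$ and $h_1=W'\cdot(h\circ W)$. Then
$$
p=z_1'+h_1,\qquad q=z_1h_1,\qquad z_1'/h_1=\rho\circ W.
$$
No line $x=\mathrm{const}$ is invariant under $D$, since $D(x)=u$. By Corollary \ref{alg}, the only irreducible invariant algebraic curve of $D$ in $\C^2$ is $u=z_1$.

Let $T$ be a rational solution of \eqref{E}. Suppose that $T$ has a pole along an irreducible curve which is not invariant and is not the line $u=0$. Then $uD(T)$ has a pole of greater order along this curve, contradicting \eqref{E}. Suppose next that $T=\tau(x)u^{-e}+\dots$ with $e>0$ and $\tau\neq0$. Then the lowest term of \eqref{E} is $(e+4)q\tau u^{-e}$, which is not zero. Hence $T$ has poles only along $u=z_1$. In particular, $T$ is holomorphic at $(x_0,0)$ whenever $z_1(x_0)\neq0$.

Write $T=T_0(x)+T_1(x)u+\dots$. The coefficients of $u^0$ and $u^1$ in \eqref{E} give
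$$
4qT_0+6q=0,\qquad 3qT_1-2pT_0=0.
$$
Therefore
$$
T_1=-\frac pq=-\frac{1+\rho\circ W}{z\circ W}.
$$
Since $T_1$ is holomorphic outside the zeros of $z\circ W$, the function $\rho$ is holomorphic outside the zeros of $z$. This contradicts Lemma \ref{lrho}.

Now let $T\neq0$ be a rational solution of \eqref{E0}. Then
$$
D(T)/T=2p-4q/u .
$$
Hence every curve of zeros or poles of $T$, other than $u=0$, is invariant. So $T=cu^{e_0}(u-z_1)^{e_1}$ for some integers $e_0,e_1$, and
$$
e_0(p-q/u)+e_1h_1=2p-4q/u .
$$
This yields $e_0=4$ and $2p+e_1h_1=0$. Then $\rho\circ W=p/h_1-1$ is constant, contradicting \eqref{rho}.
\end{proof}

Theorem \ref{t1} is proved. \qed

\section{Proof of Theorem \ref{t2}}\label{s5}

Take $n=3$ and $k=(m-3)/2$. Denote by $P_t,Q_t$ the primitives of the polynomials \eqref{pq} which vanish at $-1$. Consider the pairs
\begin{equation}\label{fam}
\big(c\,P_t\circ W,\ c^2Q_t\circ W\big),
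\end{equation}
where $c\in\C^*$, $t\in\C$, and $W$ is a polynomial of degree $l$ with $W(a)=-1$ and $W(b)=1$. The small solutions of the corresponding equation are the functions $c^{-1}y\circ W$, where $y$ is a small solution of the equation defined by $(P_t,Q_t)$. By Proposition \ref{center}, all the pairs \eqref{fam} belong to $\mathcal C_d$.

The parameters $(c,t,W)$ range over an irreducible variety of dimension $l+1$, and they are determined by the pair \eqref{fam}. Indeed, a polynomial has at most one right factor of a given degree, up to composition with a polynomial of degree one (see \cite{p1}, Section 2). So $W$ is determined by the conditions at $a$ and $b$. After that, $c$ and $t$ are recovered from
$$
cP_t'=c(2m-1)\big(mx^{m-1}+2tx^{m-2}+\dots\big).
$$
Hence the pairs \eqref{fam} lie in an irreducible component $Z$ of $\mathcal C_d$ with $\dim Z\geq l+1$. Fix a point $\zeta\in Z$ of the form \eqref{fam} with $c=1$ and $t$ admissible.

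We show first that the points satisfying \eqref{cc} form a proper closed subset of $Z$. Let $e$ be a divisor of $d$. A monic right factor of $P$ of degree $e$ with zero constant term, if it exists, is determined by the first $e$ coefficients of $P$, and it depends on them regularly on $\mathcal A_d$. So \eqref{cc} is a closed condition on $\mathcal A_d$.

By the L\"uroth theorem, the field $\C(P_t,Q_t)$ is generated by a polynomial. By Theorem \ref{t1}, 2), it therefore equals $\C(x)$. Thus the two polynomials of $\zeta$ generate $\C(W)$. If they had a common right factor $V$ with $V(a)=V(b)$, then $W$ would be a polynomial in $V$, and we would have $W(a)=W(b)$. Hence $\zeta$ does not satisfy \eqref{cc}.

We turn to integrability. Let $Z_\nu$ be the set of points of $Z$ for which \eqref{E} has a solution that is a quotient of two polynomials of degree at most $\nu$. This set is constructible, and every integrable point of $Z$ belongs to some $Z_\nu$. It suffices to show that no $Z_\nu$ is dense in $Z$.

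Assume that $Z_\nu$ is dense. Then there is an irreducible algebraic curve in $Z$ which passes through $\zeta$ and whose generic point belongs to $Z_\nu$. Over a finite extension of the function field of this curve, equation \eqref{E} has a rational solution $T$, and $T\neq0$ because $q\neq0$. Choose a place of this extension lying over $\zeta$, with local parameter $\varepsilon$. Then the coefficients of \eqref{E} are power series in $\varepsilon$ whose constant terms correspond to $\zeta$, and
$$
T=\varepsilon^{-e}\big(T^{(0)}+\varepsilon T^{(1)}+\dots\big),\qquad T^{(i)}\in\C(x,u),\quad T^{(0)}\neq0.
$$
If $e\leq0$, then the value of $T$ at $\varepsilon=0$ is a rational solution of \eqref{E} for $\zeta$. If $e>0$, then $T^{(0)}$ is a non-zero rational solution of \eqref{E0} for $\zeta$. Both cases are excluded by Proposition \ref{noT}. \qed

\vskip 0.2cm
\noindent{\bf Remarks.} The quotient of $X$ by the involution is a quadratic system. Indeed, set
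$$
\alpha=\frac1{x+s},\quad \beta=\frac{xs}{x+s},\quad f=4\alpha\beta-1,\quad \ell=(n+1)\alpha-(m-1)\beta-t.
$$
In these coordinates the field $X/w$ takes the form
$$
\dot\alpha=mf+2\alpha\ell,\qquad \dot\beta=nf-2\beta\ell .
$$
The lines $x=\mathrm{const}$ become the tangents to the invariant hyperbola $f=0$, and the solution $y=0$ becomes the line at infinity. The two Abel structures correspond to the two tangents passing through a point.

Section \ref{s2} remains valid for $n=1$. In that case, however, $\dot\beta$ does not involve $\alpha$. The system then reduces to a Riccati equation with the particular solution $\alpha=1/(4\beta)$, and it is solved by quadratures. This is why Theorem \ref{t1} requires $n\geq3$.

Finally, like the example of \cite{ggs}, all our equations satisfy
$$
\deg Q=2\deg P,\qquad q(a)=q(b)=0 .
$$
We do not know whether these two equalities hold for every center which violates \eqref{cc}.

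\end{document}
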